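\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ls}[1]{L_{(#1)}}
\newcommand{\Proj}{\operatorname{Proj}}

\title{Triangles, Cauchy products and the Fargues-Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note gives a short proof of Lekili and Treumann's Floer-theoretic description of the Fargues-Fontaine curve.

\subsection{The coordinate ring}
\label{intro:FF}
Let $C$ be a perfect field of characteristic $p$, complete for a nonarchimedean absolute value. Put $\sigma(c) = c^{1/p}$ and $\fm = \{c \in C : |c| < 1\}$. The analytic functions on the punctured open unit disk over $C$ form the ring
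\begin{equation}
\label{eq:B}
B = \Big\{ \sum_{n \in \bZ} a_n z^n \;\Big|\; a_n \in C, \ \lim_{|n| \to \infty} |a_n| r^n = 0 \text{ for all } 0<r<1 \Big\}.
\end{equation}
Its multiplication is the Cauchy product: the coefficient of $z^N$ in $(\sum a_n z^n)(\sum b_n z^n)$ is $\sum_{n+n'=N} a_n b_{n'}$. Raising each coefficient to the $p$th power is an automorphism $\varphi$ of $B$, and we write $B^{\varphi = z^m}$ for the group of solutions to $\varphi(f) = z^m f$. The scheme $\Proj \bigoplus_{m \geq 0} B^{\varphi = z^m}$ is the curve of Fargues and Fontaine \cite{FF} for the local field $\bF_p(\!(z)\!)$.

\subsection{Floer cochains with twisted coefficients}
\label{intro:CF}
We take the following definitions from \cite{LT}. Let $T = \bR^2/\bZ^2$, and for an integer $m$ let $\Ls{m} \subset T$ be the circle covered by the line $y = -mx$. A commutative ring $R$, possibly without unit, and an automorphism $\sigma$ of $R$ determine a local system $\underline{R}$ on $T$. Its total space is the quotient of $\bR^2 \times R$ by
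\begin{equation}
\label{eq:glue}
(x,y,c) \sim (x+i,\,y+j,\,\sigma^i(c)), \qquad (i,j) \in \bZ^2.
\end{equation}
We write $\nabla\gamma$ for parallel transport along a path $\gamma$. For $m \geq 1$ the Floer cochains are
\[
\CF(\Ls{j},\Ls{j+m};\underline{R}) = \bigoplus_{P \in \Ls{j} \cap \Ls{j+m}} \underline{R}_P,
\]
and $a(P)$ will denote the component of a cochain $a$ at $P$. The Dehn twist $(x,y) \mapsto (x,y-x)$ acts on $\underline{R}$, leaving the coordinate $c$ alone, and its $j$th power identifies $\CF(\Ls{0},\Ls{m};\underline{R})$ with $\CF(\Ls{j},\Ls{j+m};\underline{R})$.

\subsection{The Dehn twist ring}
\label{intro:product}
Throughout, $m$ and $m'$ are positive integers and $M = m+m'$. By a \emph{triangle} we mean a holomorphic triangle $u$ in $T$ whose boundary, read counterclockwise, consists of three paths
\[
\gamma_0 : P_0 \to P_1 \text{ in } \Ls{0}, \qquad
\gamma_1 : P_1 \to P_2 \text{ in } \Ls{m}, \qquad
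\gamma_2 : P_2 \to P_0 \text{ in } \Ls{M}.
\]
The corner $P_0$ is its output. Given $a \in \CF(\Ls{0},\Ls{m};\underline{R})$ and $b \in \CF(\Ls{0},\Ls{m'};\underline{R})$, use the Dehn twist to regard $b$ as an element of $\CF(\Ls{m},\Ls{M};\underline{R})$. Their product in $\CF(\Ls{0},\Ls{M};\underline{R})$ is defined, when the sums converge, by
\begin{equation}
\label{eq:mu2}
\mu_2(b,a)(P_0) = \sum_{u \text{ with output } P_0} \pm\, t^{w(u)}\, \nabla\gamma_2\big(b(P_2) \cdot \nabla\gamma_1(a(P_1))\big).
\end{equation}
The signs are specified in \S\ref{two:conventions}. The factor $t^{w(u)}$ is the Novikov weight, to which we return in \S\ref{intro:theta}. The main theorem of \cite{LT} concerns the product ``at $t=1$,'' in which this factor is omitted.

\subsection{Theorem {\cite[\S 1.14]{LT}}}
\label{intro:main}
Let $C$, $\sigma$ and $\fm$ be as in \S\ref{intro:FF}. For $R = \fm$ and $t = 1$ the sums \eqref{eq:mu2} converge, and there is an isomorphism of graded rings without unit
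\begin{equation}
\label{eq:main}
\bigoplus_{m \geq 1} \CF(\Ls{0},\Ls{m};\underline{\fm}) \;\cong\; \bigoplus_{m \geq 1} B^{\varphi = z^m}.
\end{equation}
(In \cite{LT} the field $C$ is also algebraically closed. This will not be needed.)

\subsection{Theta series}
\label{intro:theta}
A companion theorem keeps the parameter $t$. For it, $C$ may be any commutative ring with an automorphism $\sigma$. There are two settings.
\begin{itemize}
\item In the \emph{absolute} setting, $\Lambda$ is the Novikov ring of series $\sum c_j t^{\lambda_j}$, with $c_j \in C$ and real $\lambda_j \to \infty$, and $w(u)$ is the area of $u$. We put $q_m(n) = n^2/(2m)$.
\item In the \emph{relative} setting, $\Lambda = C[\![t]\!]$, and $w(u)$ is the number of times $u$ covers the point $(\delta,\delta') \in T$, where $\delta,\delta' > 0$ are small enough that $M\delta + \delta' < 1$. We put $q_m(mi+k) = m\,i(i-1)/2 + ki$ for $i \in \bZ$ and $0 \leq k < m$.
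\end{itemize}
In both, $\sigma$ acts on $\Lambda$ coefficientwise. Let $A$ be the ring of series $\sum_{n \in \bZ} f_n z^n$ whose coefficients $f_n \in \Lambda$ tend $t$-adically to zero as $|n| \to \infty$. It contains the series
\[
\theta_{m,k}[c] = \sum_{i \in \bZ} \sigma^i(c)\, t^{q_m(mi+k)} z^{mi+k}, \qquad c \in \Lambda,\quad 0 \leq k < m.
\]

\begin{theorem*}[{\cite[\S 1.12]{LT}}]
In either setting, there is an injective homomorphism of rings without unit
\[
\Theta : \bigoplus_{m \geq 1} \CF(\Ls{0},\Ls{m};\underline{\Lambda}) \to A
\]
that sends the cochain in the $m$th summand with the single component $c$ at $(k/m,0)$ to $\theta_{m,k}[c]$.
\end{theorem*}

The image of $\Theta$ is therefore the span of the $\theta_{m,k}[c]$. One may restrict to $c \in C$ if, in each degree, one allows $t$-adically convergent combinations.

\subsection{The argument, and its antecedents}
The proof of \eqref{eq:main} in \cite{LT}, which is the only one we know of, goes through the theta theorem. It fixes the two inputs, computes the structure constants of $\mu_2$, and matches them with those of the theta series. The matching \cite[\S 3.8]{LT} splits a double sum into residue classes modulo $M/\gcd(m,m')$ and then verifies a long identity between exponents of $t$. Finally $t$ is set to $1$.

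We fix the output instead, and we record the value of a cochain at every lift of every intersection point. A cochain is then a sequence $(a_n)_{n \in \bZ}$, and the gluing rule \eqref{eq:glue} is the equation $\varphi(f) = z^m f$ for $f = \sum a_n z^n$. The triangles with output $(N/M,0)$ correspond to the ways of writing $N = n+n'$, so that \eqref{eq:mu2} is the Cauchy product, term for term. No theta series, areas or structure constants enter. This proof occupies \S\ref{two} and \S\ref{three}. In \S\ref{four}, which is not needed for \eqref{eq:main}, one more lemma gives the theta theorem in both settings at once.

Several ingredients are old. The ring structure coming from the Dehn twist is Seidel's idea, see \cite{Zaslow}. Counting triangles in the universal cover goes back to Kontsevich \cite{Kontsevich} and Polishchuk-Zaslow \cite{PZ}. Theta functions appear as sums of monomials over an orbit of the deck group in Mumford's construction, see \cite[\S 2]{GS}, and Floer generators multiply like monomials in Abouzaid's work on toric varieties \cite{Abouzaid}. The parity argument in \S\ref{two:lemma} and the growth estimate in \S\ref{three:proof} are those of \cite[\S 2.8, \S 4.4]{LT}. The lemma of \S\ref{four:area} is classical in the absolute setting and is due to Lekili and Perutz \cite[Prop.~9.1]{LP} in the relative setting; we include a proof.

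\section{Triangles on the torus}
\label{two}

In this section we list the triangles that contribute to \eqref{eq:mu2}.

\subsection{Conventions}
\label{two:conventions}
The rules for counting are the usual ones on a surface, with the choices made in \cite[\S 2]{LT}. A triangle is a continuous map from a closed disk with three marked boundary points, holomorphic in the interior, taken up to reparametrization. The complex structure on $T$ is compatible with $dx\,dy$, and it makes the universal cover a copy of $\bC$.

All our corners have Maslov degree zero, so every nonconstant triangle is rigid and is counted. A constant triangle is counted once when the three tangent lines occur in clockwise order, as lines of slopes $0,-m,-M$ do.

For the signs, fix an irrational number $\varepsilon$ and mark each $\Ls{j}$ with a star at its point with $x \equiv \varepsilon \pmod 1$. Since the corners have degree zero, Seidel's rule \cite[\S 7]{Seidel} gives a triangle the sign $(-1)^s$, where $s$ is the number of times its boundary passes a star.

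\subsection{Triangles with a given output}
\label{two:lemma}
For integers $n$ and $n'$, let $\Delta(n,n') \subset \bR^2$ be the Euclidean triangle cut out by the lines
\begin{equation}
\label{eq:lines}
y = 0, \qquad y = n - mx, \qquad y = N - Mx, \qquad \text{where } N = n+n'.
\end{equation}
It is a single point when the lines are concurrent. Its vertices are
\begin{equation}
\label{eq:vertices}
\tilde P_0 = \Big(\frac{N}{M},0\Big), \qquad
\tilde P_1 = \Big(\frac{n}{m},0\Big), \qquad
\tilde P_2 = \Big(\frac{n'}{m'},\, n - \frac{mn'}{m'}\Big).
\end{equation}
When $N$ is held fixed, only the middle line of \eqref{eq:lines} moves:
\begin{center}
\begin{tikzpicture}[xscale=1.5,yscale=.6]
\fill[gray!25] (.5,0)--(-1,0)--(2,-3)--cycle;
\draw[thick] (-1.8,0)--(2.8,0);
\draw[thick] (-1.2,3.4)--(2.2,-3.4);
\draw[blue,thick] (-1,0)--(2,-3);
\draw[blue] (0,0)--(1,-1);
\draw[blue] (1,0)--(0,1);
\draw[blue] (2,0)--(-1,3);
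\node[right] at (2.8,0) {\footnotesize $y=0$};
\node[left] at (-1.2,3.3) {\footnotesize $y=N-Mx$};
\node[below left,blue] at (.5,-1.5) {\footnotesize $y=n-mx$};
\node at (.97,-.42) {\footnotesize $\tilde P_0$};
\node[above] at (-1,0) {\footnotesize $\tilde P_1$};
\node[right] at (2.05,-2.9) {\footnotesize $\tilde P_2$};
\node at (.5,0) {\footnotesize $\bullet$};
\end{tikzpicture}
\end{center}

\begin{lemma*}
Fix $N \in \bZ$. The triangles whose output is the image of $(N/M,0)$ are the projections to $T$ of the $\Delta(n,n')$ with $n+n' = N$, one for each such pair $(n,n')$. All of them have sign $+1$.
\end{lemma*}

\begin{proof}
A triangle with this output has a unique lift $\tilde u$ to $\bR^2$ with output $(N/M,0)$. The components of the preimage of $\Ls{m}$ are the lines $y = n - mx$, $n \in \bZ$, so the sides of $\tilde u$ lie on the lines \eqref{eq:lines} for a unique $n$. We must show that each $n$ occurs exactly once.

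Put $d = n'/m' - n/m$. The vectors $\tilde P_2 - \tilde P_1 = (d,-md)$ and $\tilde P_0 - \tilde P_1 = (m'd/M,0)$ have determinant $mm'd^2/M$. So $\tilde P_0,\tilde P_1,\tilde P_2$ coincide if $d = 0$, and are in counterclockwise order otherwise. The constant map in the first case, and the Riemann map onto $\Delta(n,n')$ in the second, is a lift of the required kind.

There is no other. Within the union of the three lines, the boundary of any such $\tilde u$ is homotopic to the perimeter of $\Delta(n,n')$. By the argument principle, $\tilde u$ takes each value in the interior of $\Delta(n,n')$ exactly once, and takes no other value off the lines. The open mapping theorem then shows that $\tilde u$ is constant if $d = 0$, and maps the open disk biholomorphically onto the interior of $\Delta(n,n')$ if $d \neq 0$.

The stars on the perimeter are its intersections with the vertical lines $x \in \varepsilon + \bZ$. Such a line misses the vertices, so it meets the perimeter twice or not at all. Hence the sign is $+1$.
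\end{proof}

\section{Floer theory on the universal cover}
\label{three}

In this section we rewrite the cochains and their product in the trivialization $\bR^2 \times R$ of the pullback of $\underline{R}$, and deduce the main theorem.

\subsection{Cochains are sequences}
\label{three:sequences}
The circles $\Ls{j}$ and $\Ls{j+m}$ meet in one point over each $x \in \frac{1}{m}\bZ/\bZ$. For $a \in \CF(\Ls{j},\Ls{j+m};\underline{R})$ and $n \in \bZ$, let $a_n \in R$ be the component of $a$ at the point over $n/m$, read in the trivialization at any lift whose $x$-coordinate equals $n/m$. By \eqref{eq:glue}, this is an isomorphism of groups
\begin{equation}
\label{eq:sequences}
\CF(\Ls{j},\Ls{j+m};\underline{R}) \;\cong\; \big\{ (a_n)_{n \in \bZ} \in R^{\bZ} \;\big|\; a_{n+m} = \sigma(a_n) \text{ for all } n \big\}.
\end{equation}
The Dehn twist changes neither $x$ nor $c$, so it does not change the sequence attached to a cochain.

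\subsection{The triangle product}
\label{three:product}
To find the $N$th term of the sequence $\mu_2(b,a)$, we read \eqref{eq:mu2} at the lift $(N/M,0)$ of the output. By \S\ref{two:lemma} the sum runs over the $\Delta(n,n')$ with $n+n' = N$, and the signs are $+1$. In $\bR^2 \times R$ parallel transport is the identity. By \eqref{eq:vertices}, the value of $a$ at $\tilde P_1$ is $a_n$ and the value of $b$ at $\tilde P_2$ is $b_{n'}$. Writing $w(n,n')$ for the weight of $\Delta(n,n')$, we get, term for term,
\begin{equation}
\label{eq:cauchy}
\mu_2(b,a)_N = \sum_{n+n' = N} t^{w(n,n')}\, a_n b_{n'}.
\end{equation}

\subsection{The Fargues-Fontaine ring}
\label{three:proof}
Now let $C$, $\sigma$ and $\fm$ be as in \S\ref{intro:FF}, and set $t = 1$.

\begin{proof}[Proof of \eqref{eq:main}]
A formal series $f = \sum a_n z^n$ over $C$ satisfies $\varphi(f) = z^m f$ if and only if $a_{n+m}^p = a_n$ for all $n$, that is, $a_{n+m} = \sigma(a_n)$. In that case, for $0 \leq k < m$ and $0 < r < 1$,
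\[
|a_{k+mi}|\, r^{k+mi} = |a_k|^{p^{-i}} r^{k+mi}.
\]
If $|a_k| < 1$ this tends to zero both as $i \to +\infty$ and as $i \to -\infty$. If $|a_k| \geq 1$ it is unbounded as $i \to -\infty$. So $f$ lies in $B$ exactly when all its coefficients lie in $\fm$. Comparing with \eqref{eq:sequences}, we see that
\[
\CF(\Ls{0},\Ls{m};\underline{\fm}) \to B^{\varphi = z^m}, \qquad a \mapsto \sum_{n \in \bZ} a_n z^n
\]
is an isomorphism of groups.

At $t=1$ the right side of \eqref{eq:cauchy} is $\sum_n a_n b_{N-n}$. It converges, in any order, because both sequences are bounded and tend to zero as their index tends to $-\infty$. It is the coefficient of $z^N$ in $(\sum a_n z^n)(\sum b_n z^n)$, so the isomorphisms carry $\mu_2$ to the multiplication of $B$.
\end{proof}

\section{Restoring the Novikov parameter}
\label{four}

In this section the notation is that of \S\ref{intro:theta}. We show that a rescaling of the sequences absorbs the powers of $t$ in \eqref{eq:cauchy}.

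\subsection{Area and lattice area}
\label{four:area}
Both weights can be computed by slicing a triangle vertically.

\begin{lemma*}
In either setting, $w(n,n') = q_m(n) + q_{m'}(n') - q_M(n+n')$.
\end{lemma*}

\begin{proof}
Put $\ell = n - mx$ and $\ell' = n' - m'x$, so that the lines \eqref{eq:lines} are the graphs of $0$, $\ell$ and $\ell+\ell'$. The interior of $\Delta(n,n')$ is the set where
\[
\ell < y < \min(0,\ell+\ell') \qquad \text{or} \qquad \max(0,\ell+\ell') < y < \ell.
\]
Its vertical slice at $x$ has length $\min(|\ell|,|\ell'|)$ if $\ell$ and $\ell'$ have opposite signs there, and is empty otherwise. With $s_+ = \max(s,0)$, the length is in all cases
\[
h(x) = \ell_+ + \ell'_+ - (\ell+\ell')_+.
\]
In the absolute setting, $w(n,n') = \int_{\bR} h(x)\,dx$. In the relative setting, note that for $i,j \in \bZ$ the point $(i+\delta,j+\delta')$ is strictly above one of our lines if $(i,j)$ is on or above it, and is strictly below it otherwise. For fixed $i$ we are therefore counting the integers $j$ in a half-open interval of integer length $h(i)$, and $w(n,n') = \sum_{x \in \bZ} h(x)$.

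Let $g_{m,n}(x)$ be $\ell_+$ for $x > 0$ and $\ell_+ - \ell$ for $x \leq 0$. The subtracted terms are additive in $(m,n)$, so
\[
h = g_{m,n} + g_{m',n'} - g_{M,n+n'}.
\]
It remains to see that the integral, respectively the sum, of $g_{m,n}$ is $q_m(n)$. The region under the graph of $g_{m,n}$ is a right triangle with legs $|n|$ and $|n|/m$, so the integral is $n^2/(2m)$. If $n = mi+k$ with $0 \leq k < m$, the sum over $\bZ$ is $\sum_{x=1}^{i} (n-mx)$ for $i \geq 0$, and $\sum_{x=i+1}^{0} (mx-n)$ for $i < 0$. Both equal $ni - m\,i(i+1)/2 = m\,i(i-1)/2 + ki$.
\end{proof}

\subsection{The ring of theta series}
For $a \in \CF(\Ls{0},\Ls{m};\underline{\Lambda})$ define
\[
\Theta(a) = \sum_{n \in \bZ} t^{q_m(n)} a_n z^n,
\]
and extend additively to the direct sum over $m$.

\begin{proof}[Proof of the theorem of \S\ref{intro:theta}]
The $t$-adic valuation of $a_n$ depends only on $n$ modulo $m$, and $q_m(n) = n^2/(2m) + O(|n|)$. So $\Theta(a)$ lies in $A$. The cochain with the single component $c$ at $(k/m,0)$ has $a_{mi+k} = \sigma^i(c)$ and all other terms zero, so it goes to $\theta_{m,k}[c]$. By \S\ref{four:area}, the sum \eqref{eq:cauchy} converges and
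\[
t^{q_M(N)} \mu_2(b,a)_N = \sum_{n+n' = N} \big(t^{q_m(n)} a_n\big)\big(t^{q_{m'}(n')} b_{n'}\big).
\]
This says that $\Theta(\mu_2(b,a)) = \Theta(b)\Theta(a)$.

For injectivity, take a nonzero element of the direct sum. Let $a$ be its nonzero component of highest degree $m$, and choose $k$ with $a_k \neq 0$. As $n \to \infty$ in $k + m\bZ$, the coefficient of $z^n$ in $\Theta(a)$ has valuation $n^2/(2m) + O(n)$. A component of degree $j < m$ contributes a coefficient of valuation at least $n^2/(2j) - O(n)$. For large $n$ the lower components therefore cannot cancel the top one.
\end{proof}

\end{document}
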